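\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ph}{\tfrac12 p_1}

\title{How much fusion is needed to characterize string manifolds?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waldorf proved that a spin manifold is string if and only if its loop space has a spin structure with a fusion product: an associative, equivariant product defined for all triples of paths with common end points. We show that much less suffices. The product need only be given over the 2-skeleton of the manifold, it need not be equivariant, and the bracketings of four factors need only agree up to an angle smaller than $2\pi/3$. Both the dimension of the skeleton and the angle are optimal. The proof rests on two discrete invariants of ordinary spin structures. These also give a characterization of string manifolds, valid for every fundamental group, that involves only contractible loops and no product.
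\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected spin manifold of dimension $n\geq 5$, with spin frame bundle $FM$ and structure group $G=\mathrm{Spin}(n)$. Following Killingback \cite{Ki}, a \emph{spin structure} on the free loop space $LM$ is a lift $\cS$ of the $LG$-bundle $LFM$ to the universal central extension $\widetilde{LG}$. Such a lift exists exactly when the transgression $\tau\colon \h^4(M,\Z)\to \h^3(LM,\Z)$ annihilates $\ph(M)$. In particular, it exists if $M$ is \emph{string}, that is, if $\ph(M)=0$. The converse was established for 2-connected manifolds by McLaughlin \cite{Mc}, and for further classes of simply-connected manifolds by Kuribayashi and Yamaguchi \cite{KY}. Pilch and Warner \cite{PW} found a $G$-bundle over a non-simply-connected manifold for which it fails.

Waldorf obtained a converse for all manifolds by means of the fusion of loops, an idea of Stolz and Teichner \cite{ST}. Two paths $\gamma_1,\gamma_2$ in $FM$ with common end points form a loop $\gamma_1\cup\gamma_2$. A \emph{fusion spin structure} is a spin structure $\cS$, viewed as a $\U$-bundle over $LFM$, together with isomorphisms
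\begin{equation}\label{eq:product}
\cS_{\gamma_1\cup\gamma_2}\otimes \cS_{\gamma_2\cup\gamma_3}\to \cS_{\gamma_1\cup\gamma_3}
\end{equation}
for all triples of such paths. They are required to be smooth, associative, and compatible with the action of $\widetilde{LG}$.

\begin{theorem}[{\cite[Theorem 1.4]{W1}}]\label{th:waldorf}
The manifold $M$ is string exactly when $LM$ has a fusion spin structure.
\end{theorem}

Later work has added further structure in order to classify string structures. Kottke and Melrose \cite{KM} use equivariance under reparameterizations, and Waldorf \cite{W2} uses equivariance under thin homotopies. Ludewig \cite{Lu} proved a counterpart of Theorem \ref{th:waldorf} for the spinor bundle. In all of these results the product is associative and is given over the whole loop space.

Here we go in the opposite direction and ask how much of this structure is needed. By a \emph{product} we mean any continuous family of isomorphisms \eqref{eq:product}, subject to no axiom. Four composable elements can be multiplied in five ways, and the results lie on one circle. The \emph{defect} of the product is the supremum of the angles between two such results. A fusion product has defect zero.

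Let $N\subset M$ be an open regular neighbourhood of the 2-skeleton of a triangulation. Since $G$ is 2-connected, $FM$ has a trivialization over $N$, unique up to homotopy. Hence there is a \emph{trivial} spin structure $LN\times\widetilde{LG}$ over $LN$. We write $L_0$ for spaces of contractible loops. Our main result is the following.

\begin{theorem}\label{th:main}
The following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is string.
\item $LM$ has a spin structure whose restriction to $LN$ admits a product of defect smaller than $2\pi/3$.
\item $L_0M$ has a spin structure whose restriction to $L_0N$ is trivial.
\end{enumerate}
\end{theorem}

Condition (c) shows that the obstruction can be detected without any relation between different components of $LM$. Neither the angle nor the dimension of the skeleton can be improved, and a single example shows both.

\begin{theorem}\label{th:sharp}
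There exist a closed spin manifold $M$ that is not string and a spin structure $\cS$ on $LM$ with the following properties:
\begin{enumerate}[(i)]
\item Over all of $LM$, it admits a product of defect $2\pi/3$.
\item Over the loops in a regular neighbourhood of the 1-skeleton, it is trivial and underlies a fusion spin structure.
\end{enumerate}
\end{theorem}

Behind Theorem \ref{th:main} is a statement about individual spin structures, in which the inclusion of $N$ may be replaced by any map. Put $\Gamma:=\pi_1(M)$ and let $f\colon M\to B\Gamma$ be the classifying map. We call a spin structure $\cS$ \emph{normalized} if its $\U$-bundle is trivial over the constant loops of $FM$. This can always be achieved by twisting with a line bundle pulled back from $M$. Two elements $a,b$ of $\pi_2(M)=\pi_1(\Omega FM)$ define by concatenation a torus in $\Omega FM$, and we let $\omega_{\cS}(a,b)\in\Z$ be the Chern number of $\cS$ over this torus.

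\begin{theorem}\label{th:invariants}
Every normalized spin structure $\cS$ over $L_0M$ with $\omega_{\cS}=0$ determines a class $y_{\cS}\in\h^4(\Gamma,\Z)$, and the following hold.
\begin{enumerate}[(i)]
\item The classes $y_{\cS}$ are exactly the classes $y$ with $f^*y=\ph(M)$.
\item For every smooth map $Z\to M$ from a connected manifold, the following are equivalent:
\begin{itemize}
\item $y_{\cS}$ pulls back to zero in $\h^4(\pi_1(Z),\Z)$;
\item the pullback of $\cS$ to $L_0Z$ extends to a fusion spin structure over $LZ$;
\item it extends to a spin structure over $LZ$ with a product of defect smaller than $2\pi/3$.
\end{itemize}
\end{enumerate}
\end{theorem}

The mere existence of a product forces $\omega_{\cS}=0$. Thus the only role of associativity in Theorem \ref{th:waldorf} is to kill one class in the cohomology of the fundamental group.

\begin{corollary}\label{co:nonassoc}
If $LM$ has a spin structure with a product, of any defect, then $\ph(M)$ lies in $f^*\h^4(\Gamma,\Z)$. The converse holds if $\Gamma$ is torsion-free and word-hyperbolic. In particular, associativity can be omitted from Theorem \ref{th:waldorf} whenever $\h^4(\Gamma,\Z)=0$.
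\end{corollary}

One can also measure non-associativity with three factors, by the \emph{associator} $\alpha\in\U$ that compares their two bracketings. For this measure we find the optimal bound for \emph{based} products, which are given only for paths starting at a fixed point of $FM$.

\begin{theorem}\label{th:based}
The manifold $M$ is string if and only if $LM$ has a spin structure with a based product whose associator satisfies $|\arg\alpha|<2\pi/5$ everywhere. This becomes false if equality is admitted.
\end{theorem}

Section \ref{sec:products} contains the definitions and shows that a product of small defect can be made associative. In Section \ref{sec:contractible} we study bundles over the space of contractible loops and construct the class $y_{\cS}$. In Section \ref{sec:regression} we show that associative products kill this class, and we construct products with a prescribed associator. The results above are proved in Section \ref{sec:proofs}. All arguments apply to an arbitrary principal $G$-bundle in place of $FM$, so manifolds of dimension less than five are covered by adding trivial summands to the tangent bundle.

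Two questions are left open. For products given on \emph{all} triples of paths, the best bound on $|\arg\alpha|$ lies between $2\pi/5$ and $\pi/2$ (Remark \ref{re:gap}), and we do not determine it. Also, for general fundamental groups Corollary \ref{co:nonassoc} gives only a necessary condition for the existence of a product.

\section{Almost Associative Products}\label{sec:products}

Coefficients are integral unless stated otherwise. We abbreviate $x:=\ph(M)$, and we write $\tau=\int_{S^1}\ev^*$ for transgression in any degree. The two pullbacks of a class $z$ on a space $X$ to $X\times X$ are denoted by $z_1$ and $z_2$.

We identify $G$ with the fibre of $p\colon FM\to M$ over a point $m$. The Serre spectral sequence shows that $p^*\colon\h^4(M,m)\to\h^4(FM,G)$ is injective, and gives an exact sequence
\begin{equation}\label{eq:serre}
\h^3(FM)\to\h^3(G)\to\h^4(M)\to\h^4(FM).
\end{equation}
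We fix the generator $\eta\in\h^3(G)$ so that the middle map sends $\eta$ to $x$. This means that $\delta\eta=p^*x$ in $\h^4(FM,G)$. A \emph{string class} is a class $\xi\in\h^3(FM)$ that restricts to $\eta$.

The group $LG$ is simply-connected, and $\tau(\eta)$ generates $\h^2(LG)\cong\h^2(\Omega G)\cong\Z$. As in \cite[Section 3]{W1}, we view a spin structure $\cS$ as a $\U$-bundle over $LFM$, with signs arranged so that $c_1(\cS)$ restricts to $\tau(\eta)$ on the fibres of $LFM\to LM$. The following is standard; see \cite{Mc,CCM}.

\begin{lemma}\label{lem:classes}
Over any union of components of $LM$, the map $\cS\mapsto c_1(\cS)$ is a bijection from isomorphism classes of spin structures to the degree two classes that restrict to $\tau(\eta)$ on every fibre.
\end{lemma}

\begin{proof}
For a component $C$ there is an exact sequence
\[
0\to\h^2(C)\to\h^2(LFM|_C)\to\h^2(LG)\to\h^3(C),
\]
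whose last map sends $\tau(\eta)$, up to sign, to the obstruction against a lift. Thus the two sets are empty at the same time. Otherwise both are torsors over $\h^2(C)$, and $c_1$ is equivariant.
\end{proof}

We use the constructive half of Theorem \ref{th:waldorf} in the following form. In \cite{W1} it is carried out for frame bundles, but it uses only a connection on the bundle.

\begin{theorem}[{\cite[Sections 5 and 6]{W1}}]\label{th:transgression}
For every string class $\xi$ on a principal $G$-bundle over a manifold $Z$, there is a fusion spin structure $\cS$ over $LZ$ with $c_1(\cS)=\tau(\xi)$.
\end{theorem}

Let $X$ be a connected manifold. We denote by $PX$ the set of smooth paths that are constant near their ends, and by $PX^{[k]}$ the set of $k$-tuples of such paths with common end points. The loop $\gamma_1\cup\gamma_2$ runs along $\gamma_1$ and returns along $\gamma_2$. A \emph{smooth family} of paths is a map $W\to PX$ from a manifold whose adjoint $W\times[0,1]\to X$ is smooth. For functions on $PX^{[k]}$ we write $\delta$ for the alternating sum, or product, over the omissions of one path.

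\begin{definition}
Let $T$ be a $\U$-bundle over $LX$. A \emph{product} on $T$ consists of $\U$-equivariant maps
\[
T_{\gamma_1\cup\gamma_2}\otimes T_{\gamma_2\cup\gamma_3}\to T_{\gamma_1\cup\gamma_3},\qquad q\otimes q'\mapsto qq',
\]
for $(\gamma_1,\gamma_2,\gamma_3)\in PX^{[3]}$, which are continuous along every smooth family. Its \emph{associator} $\alpha\colon PX^{[4]}\to\U$ is defined by
\[
(q_{12}q_{23})q_{34}=q_{12}(q_{23}q_{34})\cdot\alpha(\gamma_1,\gamma_2,\gamma_3,\gamma_4),\qquad q_{ij}\in T_{\gamma_i\cup\gamma_j}.
\]
The product is \emph{almost associative} if the five bracketings of $q_{12}q_{23}q_{34}q_{45}$ always lie in an open half circle of $T_{\gamma_1\cup\gamma_5}$.
\end{definition}

The five bracketings are the vertices of Mac Lane's pentagon. The ratios along its edges are the five factors of $\delta\alpha(\gamma_1,\dots,\gamma_5)$, so that $\delta\alpha=1$.

\begin{lemma}\label{lem:criteria}
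A product is almost associative if its defect is smaller than $2\pi/3$, or if $|\arg\alpha|<2\pi/5$ everywhere.
\end{lemma}

\begin{proof}
If five points of a circle lie in no open half circle, then the centre is in their convex hull, and hence in the convex hull of at most three of them. Two of these enclose an angle of at least $2\pi/3$. This proves the first claim.

In the second case, the signed angles along the edges of the pentagon add up to a multiple of $2\pi$ of absolute value less than $2\pi$. So they add up to zero, and the pentagon lifts to $\R$. Any two vertices are at most two edges apart, so the lift has diameter less than $4\pi/5$.
\end{proof}

The next lemma combines the familiar device of taking the logarithm of a small cocycle with the averaging argument of Murray \cite{Mu}.

\begin{lemma}\label{lem:straighten}
If $T$ has an almost associative product, then it has an associative product.
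\end{lemma}

\begin{proof}
Every value of $\alpha$ occurs along an edge of some pentagon, so $\alpha\neq-1$. Hence $a:=\arg\alpha\in(-\pi,\pi)$ is continuous along smooth families. The signed angles along a closed polygon in an open half circle add up to zero, so $\delta a=0$.

Choose an open cover $\{U_i\}$ of $X\times X$ with smooth sections $s_i\colon U_i\to PX$ of the end point map, and a subordinate partition of unity $\varphi_i$. Put
\[
b(\gamma_1,\gamma_2,\gamma_3):=\sum_i\varphi_i\cdot a(s_i,\gamma_1,\gamma_2,\gamma_3),
\]
where $\varphi_i$ and $s_i$ are evaluated at the common end points. Then $\delta b=a$. Multiplying the product by $\mathrm{e}^{\im b}$ multiplies its associator by $\mathrm{e}^{-\im\delta b}=\alpha^{-1}$.
\end{proof}

\section{Bundles over the Contractible Loops}\label{sec:contractible}

In this section we determine which classes in $\h^2(L_0X)$ are transgressions. The question is homotopy-theoretic, so we let $X$ be any connected space of the homotopy type of a CW complex, and we use continuous loops.

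\subsection{Attaching Discs along Loops}

We regard $X\subset L_0X$ as the constant loops. The evaluation $\ev_0$ at the base point of $S^1$ is a retraction. Thus $\h^2(L_0X,X)$ is the subgroup of $\h^2(L_0X)$ of classes that vanish on $X$. For $a,b\in\pi_2(X)=\pi_1(\Omega X)$ we denote by $a*b\in\h_2(\Omega X)$ the Pontryagin product, which is the class of the torus obtained by concatenation. We use the same symbol for its images in other groups.

We attach a disc along every contractible loop. Precisely, $DX$ is the homotopy pushout of
\[
X\longleftarrow (L_0X\times S^1)\cup(X\times D^2)\longrightarrow L_0X\times D^2,
\]
where the left map is the evaluation on the first part and the projection on the second. This construction is functorial, and
\[
\h_k(DX,X)\cong\h_{k-2}(L_0X,X),\qquad \h^k(DX,X)\cong\h^{k-2}(L_0X,X).
\]
Up to sign, the boundary map of the pair $(DX,X)$ is $\sigma:=\ev_*(-\times[S^1])$, and the coboundary map is $\tau$. We choose the identification in degree four so that the coboundary $\h^3(X)\to\h^4(DX,X)$ is $-\tau$.

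The proof of the next lemma contains a relative version of McLaughlin's use of the Hurewicz theorem \cite{Mc}.

\begin{lemma}\label{lem:discs}
Let $Y$ be simply-connected. Then $DY$ is 3-connected, and the image of $\h_4(DY)\to\h_2(LY,Y)$ is the subgroup generated by the classes $a*b$.
\end{lemma}

\begin{proof}
The space $DY$ is simply-connected by van Kampen's theorem, so we may argue with homology.

First let $V$ be a wedge of 2-spheres. Consider the Serre spectral sequence of the pair $(LV,V)$ over $V$, whose fibre is $(\Omega V,\mathrm{pt})$. It shows that $\h_1(LV,V)=\h_1(\Omega V)=\pi_2(V)$ and that $\h_2(\Omega V)\to\h_2(LV,V)$ is onto. The map $\sigma\colon\h_1(LV,V)\to\h_2(V)$ is the Hurewicz isomorphism, up to sign. The sequence of the pair $(DV,V)$ now gives
\[
\h_2(DV)=\h_3(DV)=0,\qquad\h_4(DV)\cong\h_2(LV,V).
\]
By the Bott--Samelson theorem, $\h_2(\Omega V)$ is generated by the classes $a*b$. This proves the lemma for $V$.

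In general, choose a map $V\to Y$ from a wedge of 2-spheres that is onto on $\pi_2$, and make it an inclusion. It suffices to show that $\h_k(DY,DV)=0$ for $k\leq4$. The retraction $\ev_0$ splits $\h_k(LY,LV)=\h_k(Y,V)\oplus R_k$, and there is an exact sequence
\begin{equation}\label{eq:relative}
R_{k-1}\xrightarrow{\ \sigma\ }\h_k(Y,V)\to\h_k(DY,DV)\to R_{k-2}\xrightarrow{\ \sigma\ }\h_{k-1}(Y,V).
\end{equation}
For $k\geq2$, the composite
\begin{equation}\label{eq:hurewicz}
\pi_{k+1}(Y,V)=\pi_k(\Omega Y,\Omega V)\to R_k\xrightarrow{\ \sigma\ }\h_{k+1}(Y,V)
\end{equation}
is the Hurewicz map, up to sign. The pair $(Y,V)$ is 2-connected and $V$ is simply-connected, so \eqref{eq:hurewicz} is an isomorphism for $k=2$. It is onto for $k=3$. Indeed, $\pi_4(Y,V)\to\pi_4(Y/V)$ is onto by homotopy excision \cite[Proposition 4.28]{Ha}, and the Hurewicz map of the 2-connected space $Y/V$ is onto in degree four.

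The pair $(LY,LV)$ is 1-connected. Hence $R_0=R_1=0$, and $\pi_2(LY,LV)\to\h_2(LY,LV)$ is onto. Since $\pi_2(Y,V)=0$, the map $\pi_2(\Omega Y,\Omega V)\to\pi_2(LY,LV)$ is onto as well. So for $k=2$ the first arrow in \eqref{eq:hurewicz} is onto.

We conclude that $\sigma\colon R_2\to\h_3(Y,V)$ is an isomorphism and that $\sigma\colon R_3\to\h_4(Y,V)$ is onto. The claim follows from \eqref{eq:relative}.
\end{proof}

\subsection{An Exact Sequence}

Let $f\colon X\to B\pi_1(X)$ be the classifying map, and put
\[
K(X):=\{\,c\in\h^2(L_0X,X)\mid\langle c,a*b\rangle=0\text{ for all }a,b\in\pi_2(X)\,\}.
\]

\begin{proposition}\label{prop:sequence}
There is an exact sequence, natural in $X$,
\[
\h^3(X)\xrightarrow{\ \tau\ }K(X)\xrightarrow{\ y\ }\h^4(\pi_1(X))\xrightarrow{\ f^*\ }\h^4(X).
\]
\end{proposition}

\begin{proof}
Let $\tilde X$ be the universal covering. Then $L\tilde X\to L_0X$ is a covering with group $\pi_1(X)$, and hence so is $D\tilde X\to DX$. By Lemma \ref{lem:discs} the space $D\tilde X$ is 3-connected. So $B\pi_1(X)$ is obtained from $DX$ by attaching cells of dimension at least five, and $\pi_4(DX)=\h_4(D\tilde X)$. This gives an exact sequence
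\[
0\to\h^4(\pi_1(X))\to\h^4(DX)\to\Hom(\h_4(D\tilde X),\Z).
\]
For $c\in\h^2(L_0X,X)=\h^4(DX,X)$, let $y(c)$ be its image in $\h^4(DX)$. By Lemma \ref{lem:discs}, $y(c)$ vanishes on $\h_4(D\tilde X)$ if and only if $c$ vanishes on all classes $a*b$. Thus $K(X)$ is the preimage of the subgroup $\h^4(\pi_1(X))$ under $y$. The claimed sequence is obtained by restricting the exact sequence of the pair $(DX,X)$ to these two subgroups.
\end{proof}

We apply this to $X=FM$. The projection $p$ is an isomorphism on $\pi_1$ and $\pi_2$, and $L_0FM$ is the part of $LFM$ that lies over $L_0M$. In the next lemma, $f$ is the classifying map of $M$.

\begin{lemma}\label{lem:fibre}
If $c\in K(FM)$ restricts to $k\tau(\eta)$ on $LG$, then $f^*y(c)=kx$ in $\h^4(M)$.
\end{lemma}

\begin{proof}
Represent $c$ by a 4-cocycle $z$ on $DFM$ that vanishes on $FM$. Its class in $\h^4(DG,G)$ is $-k\,\delta\eta$. So there is a 3-cochain $w$ on $DG$ with $z|_{DG}=-\delta w$ such that $w|_G$ is a cocycle representing $k\eta$. Extend $w$ to $DFM$.

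The cocycle $z+\delta w$ represents a lift of $y(c)$ to $\h^4(DFM,DG)$. This lift is unique, since $\h^3(DG)=0$. It is therefore the pullback of $y(c)$ along $(DFM,DG)\to(DM,m)\to(B\Gamma,\mathrm{pt})$. Restricting to $(FM,G)$ we obtain
\[
p^*f^*y(c)=[\delta w|_{FM}]=k\,\delta\eta=k\,p^*x,
\]
and $p^*\colon\h^4(M,m)\to\h^4(FM,G)$ is injective.
\end{proof}

A spin structure $\cS$ over $L_0M$ is normalized with $\omega_{\cS}=0$ exactly when $c_1(\cS)\in K(FM)$.

\begin{definition}
For such a spin structure we put $y_{\cS}:=y(c_1(\cS))\in\h^4(\Gamma)$.
\end{definition}

\section{Products and Group Cohomology}\label{sec:regression}

\subsection{Regression}\label{sec:gerbe}

Let $X$ be a connected manifold and $T$ a $\U$-bundle over $LX$. We compare products on $T$ with the sequence of Proposition \ref{prop:sequence}.

\begin{lemma}\label{lem:anyproduct}
If $T$ has a product, then $c_1(T)|_{L_0X}$ lies in $K(X)$.
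\end{lemma}

\begin{proof}
Over the constant loops the product is an isomorphism $T\otimes T\cong T$, so $T$ is trivial there. Represent $a,b\in\pi_1(\Omega X)$ by smooth families $a_s,b_t$ of closed paths, with $s,t\in S^1$. Let $o$ be the constant path and let $\bar b_t$ be the reverse of $b_t$. The product identifies $T_{a_s\cup\bar b_t}$ with $T_{a_s\cup o}\otimes T_{o\cup\bar b_t}$. Both factors are pulled back from a circle, so $T$ is trivial over the torus $a*b$.
\end{proof}

The next proof uses Waldorf's regression of a fusion bundle to a bundle gerbe \cite{W3}. As in \cite{KM}, both end points of the paths are allowed to move.

\begin{proposition}\label{prop:regression}
If $T$ has an almost associative product, then $c_1(T)|_{L_0X}=\tau(\xi)$ for some $\xi\in\h^3(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:straighten} we may assume that the product is associative. With local sections $s_i$ as in that lemma, the bundles $T_{s_i\cup s_j}$ and the product form a topological bundle gerbe $\mathcal G$ over $X\times X$. Let $\zeta\in\h^3(X\times X)$ be its Dixmier--Douady class. We claim that
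\begin{equation}\label{eq:clutching}
c_1(T)|_{L_0X}=\pm\int_{S^1}e^*\zeta,\qquad e\colon L_0X\times S^1\to X\times X,\quad e(\ell,t):=(\ell(0),\ell(t)).
\end{equation}

The space $L_0X$ has the homotopy type of a countable CW complex. Thickening its 2-skeleton, we obtain a manifold $W$ and a smooth 2-connected map $W\to L_0X$, $w\mapsto\ell_w$. This map is injective on $\h^2$, so it suffices to check \eqref{eq:clutching} over $W$.

A smooth family $\kappa$ of paths trivializes the pullback of $\mathcal G$ along its end point map, by the bundles $T_{\kappa\cup s_i}$. By associativity, the trivializations given by two families $\kappa,\kappa'$ with the same end points differ by $T_{\kappa\cup\kappa'}$. Choose a smooth function $\rho\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and put $\kappa_{w,t}(r):=\ell_w(t\rho(r))$. This family trivializes $e^*\mathcal G$ over $W\times[0,1]$. The trivializations at the two ends differ by the bundle $T_{\kappa_{w,1}\cup\kappa_{w,0}}$ over $W$. By the Mayer--Vietoris sequence, its Chern class is $\pm\int_{S^1}e^*\zeta$. Since $w\mapsto\kappa_{w,1}\cup\kappa_{w,0}$ is homotopic to $w\mapsto\ell_w$, this proves \eqref{eq:clutching}.

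Next we decompose $\zeta$. The singular chain complex of $X$ is homotopy equivalent to a sum $C'\oplus C''$ of free complexes, where $C'$ carries $\h_0$ and $\h_1$, and $C''$ is concentrated in degrees at least two. The projection to $C'$ is the truncation to homological degrees at most one. It therefore factors, up to homotopy, through the chain map induced by $f\colon X\to B\pi_1(X)$. As $C''\otimes C''$ has no cohomology in degree three, there are classes $\zeta'$ on $B\pi_1(X)\times X$ and $\zeta''$ on $X\times B\pi_1(X)$ with
\[
\zeta=(f\times\id)^*\zeta'+(\id\times f)^*\zeta''.
\]
The maps $f\circ\ev$ and $f\circ\ev_0$ from $L_0X\times S^1$ to $B\pi_1(X)$ agree on fundamental groups, because the loops are contractible. Hence they are homotopic, and
\[
e^*\zeta=\ev^*(f,\id)^*\zeta'+\ev_0^*(\id,f)^*\zeta''.
\]
Integration over $S^1$ annihilates the second term. So we can take $\xi=\pm(f,\id)^*\zeta'$.
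\end{proof}

\begin{remark}\label{re:based}
Suppose the product is given only for paths that start at a point $p_0$. Then the proofs of Lemmas \ref{lem:criteria} and \ref{lem:straighten} and of formula \eqref{eq:clutching} apply with $\{p_0\}\times X$ in place of $X\times X$. An almost associative based product thus gives a class $\zeta\in\h^3(X)$ with $c_1(T)=\pm\tau(\zeta)$ over the contractible loops based at $p_0$.
\end{remark}

\subsection{Products with Prescribed Associator}

Let $\Pi\to M\times M$ be the covering whose points are the homotopy classes of paths in $M$. Let $\alpha\colon\Pi^{[4]}\to\U$ be a continuous map with $\delta\alpha=1$. This implies that $\alpha=1$ whenever its four arguments are equal. Inserting local sections of $\Pi$ into $\alpha$ gives a \v Cech cocycle, and hence a class $[\alpha]\in\h^4(M\times M)$. We also evaluate $\alpha$ on paths in $FM$, by projecting them to $M$.

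\begin{proposition}\label{prop:existence}
If $[\alpha]=\pm(x_2-x_1)$, then $LM$ has a spin structure with a product whose associator is $\alpha$ or $\alpha^{-1}$.
\end{proposition}

\begin{proof}
Put $B:=FM\times FM$, and let $Y\to B$ be the space of continuous paths in $FM$. The map $\cup$ identifies $Y^{[2]}$ with the space of continuous loops.

\emph{Step 1: a trivialization over $B$.} Choose an open cover of $M\times M$ with sections of $\Pi$. We arrange that $(m,m)$ lies in only one of the open sets, and that the section takes there the class of the constant path. The pullback of $[\alpha]$ to $B$ vanishes by \eqref{eq:serre}. After pulling back and refining the cover, we therefore have open sets $U_i\subset B$, maps $s_i\colon U_i\to\Pi$, and continuous $\U$-valued functions $g_{ijk}$ with
\[
(\delta g)_{ijkl}=\alpha(s_i,s_j,s_k,s_l).
\]
The right hand side equals $1$ on the fibre $G\times G$. So $g$ restricts there to a cocycle, with a class $\theta\in\h^3(G\times G)$. The displayed equation says that the coboundary of $\theta$ in $\h^4(B,G\times G)$ is, up to sign, the pullback of $[\alpha]$.

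After inverting $\alpha$ and $g$ if necessary, $\theta$ and $\eta_2-\eta_1$ thus have the same image in $\h^4(M\times M)$, in the analogue of \eqref{eq:serre} for the bundle $B\to M\times M$. Their difference extends to $B$. Multiplying $g$ by a cocycle, on a finer cover if necessary, we achieve $\theta=\eta_2-\eta_1$.

\emph{Step 2: a trivialization over $Y$.} The functions
\[
h_{ijk}(\gamma):=g_{ijk}\cdot\alpha(\gamma,s_i,s_j,s_k)^{-1}
\]
form a cocycle on $Y$. Let $\nu\in\h^3(Y)=\h^3(FM)$ be its class. The restriction of $\nu$ to $G$ is the restriction of $\theta$ to the diagonal, which is zero. Hence multiplying $g$ by a cocycle with class $-\nu_1$ does not change $\theta$, and it makes the class of $h$ vanish. There are now hermitian line bundles $E_i$ over $Y|_{U_i}$ and unitary isomorphisms $\psi_{ij}\colon E_i\to E_j$ with $\psi_{jk}\psi_{ij}=h_{ijk}\psi_{ik}$.

\emph{Step 3: the bundle and its product.} Over $U_i$, let $T_{\gamma\cup\gamma'}$ be the circle of unitary maps $E_{i,\gamma'}\to E_{i,\gamma}$. We glue these bundles by
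\[
q\mapsto\psi_{ij}(\gamma)\circ q\circ\psi_{ij}(\gamma')^{-1}\cdot\alpha(\gamma,\gamma',s_i,s_j).
\]
The cocycle condition for this gluing is $\delta\alpha(\gamma,\gamma',s_i,s_j,s_k)=1$. For $q\in T_{\gamma\cup\gamma'}$ and $q'\in T_{\gamma'\cup\gamma''}$ we define, over $U_i$,
\[
qq':=(q\circ q')\cdot\alpha(\gamma,\gamma',\gamma'',s_i)^{-1}.
\]
This is compatible with the gluing because $\delta\alpha(\gamma,\gamma',\gamma'',s_i,s_j)=1$. Its associator is $\alpha^{-1}$ because $\delta\alpha(\gamma_1,\gamma_2,\gamma_3,\gamma_4,s_i)=1$.

\emph{Step 4: the Chern class.} For paths in the fibre $G$, all values of $\alpha$ above are $1$, so the product on $T|_{LG}$ is associative. Let $\kappa_i$ be local sections of $PG\to G\times G$. The isomorphisms $\psi_{ij}$ identify $T_{\kappa_i\cup\kappa_j}$ with the unitary maps $\kappa_j^*E_j\to\kappa_i^*E_i$, and they identify the product with composition multiplied by $g_{ijk}^{\pm1}$. So the bundle gerbe of Section \ref{sec:gerbe} has class $\pm\theta$, and \eqref{eq:clutching} gives $c_1(T)|_{LG}=\pm\tau(\eta)$. Passing to the dual bundle if necessary, which inverts the associator, we make the sign positive.

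Every component of $LFM$ contains a loop $\ell$ based at the unit $p_0$ of the fibre $G$. The map $\Omega G\to LFM$, $\beta\mapsto\ell\cdot\beta$, is homotopic to the map that concatenates $\ell$ with $p_0\cdot\beta$. By the product, the pullback of $T$ along the latter map is isomorphic to $T|_{\Omega G}$. Hence $c_1(T)$ restricts to $\tau(\eta)$ on every fibre of $LFM\to LM$. By Lemma \ref{lem:classes}, the restriction of $T$ to the smooth loops is isomorphic, as a topological $\U$-bundle, to a spin structure. We transport the product along this isomorphism.
\end{proof}

\begin{remark}\label{re:basedexistence}
Let $\alpha$ be a cocycle for the universal covering $\tilde M\to M$ with class $\pm x$. The same proof applies with $B=FM$, with $\theta=\eta$, and with $Y$ the contractible space of paths starting at $p_0$. It gives a bundle $T$ over $\Omega FM$ with a based product of associator $\alpha^{\pm1}$, such that $c_1(T)$ restricts to $\tau(\eta)$ on every fibre of $\Omega FM\to\Omega M$.
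\end{remark}

\subsection{Bi-Invariant Cocycles}

The covering $\Pi$ is associated to $\tilde M\times\tilde M$ by the two-sided action of $\Gamma\times\Gamma$ on $\Gamma$. Let $A$ be an abelian group. A \emph{bi-invariant $d$-cocycle} is a map $\Gamma^{d+1}\to A$ that is invariant under simultaneous left and right translations and has vanishing coboundary. It has a class in $\h^d(\Gamma\times\Gamma,A)$. It also defines a locally constant cocycle on $\Pi^{[d+1]}$, whose \v Cech class is the pullback of that class along $f\times f$.

Statements closely related to the next lemma occur in the theory of topological complexity; see \cite{FM}.

\begin{lemma}\label{lem:biinvariant}
Let $\Gamma$ be torsion-free and word-hyperbolic, let $d\geq3$, and let $u\in\h^d(\Gamma,A)$. Then $u_2-u_1$ is the class of a bi-invariant $d$-cocycle.
\end{lemma}

\begin{proof}
In such a group, the centralizer of a non-trivial element is the unique maximal cyclic subgroup containing it, and maximal cyclic subgroups are malnormal.

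The group $\Gamma\times\Gamma$ acts on the contractible simplicial set whose $r$-simplices are the elements of $\Gamma^{r+1}$. Consider the equivariant cohomology spectral sequence \cite[Section VII.7]{Br}, which converges to $\h^*(\Gamma\times\Gamma,A)$. Its term $E_1^{r,s}$ is the product, over the orbits of non-degenerate $r$-simplices, of the degree $s$ cohomology groups of the stabilizers. The row $s=0$ consists of the normalized bi-invariant cochains. There is one orbit of vertices, and its stabilizer is the diagonal.

For $r\geq1$, the orbits are the conjugacy classes of $r$-tuples of non-trivial elements, and the stabilizers are the centralizers of these tuples. If a tuple lies in a maximal cyclic subgroup $C\cong\Z$, its centralizer is $C$. Otherwise its centralizer is trivial. Hence $E_1^{r,s}=0$ for $r\geq1$ and $s\geq2$.

By malnormality, different tuples in $C$ are not conjugate. So in degrees $r\geq1$ the row $s=1$ is the product, over the conjugacy classes of subgroups $C$, of the normalized cochain complexes of $C$ with trivial coefficients $\h^1(C,A)$. Since $C\cong\Z$, we get $E_2^{r,1}=0$ for $r\geq2$.

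In total degree $d\geq3$ only the terms $(0,d)$ and $(d,0)$ remain. The class $u_2-u_1$ vanishes on the diagonal, so it comes from $E_2^{d,0}$.
\end{proof}

To turn classes into manifolds we use a standard thickening.

\begin{lemma}\label{lem:realization}
Suppose $B\Gamma$ has a finite 4-skeleton, and let $y\in\h^4(\Gamma)$. Then there are a closed spin manifold $M$ and a 4-connected map $f\colon M\to B\Gamma$ with $\ph(M)=f^*y$. If $y\neq0$, then $M$ is not string.
\end{lemma}

\begin{proof}
Let $Q\subset\R^9$ be a smooth compact regular neighbourhood of a 4-dimensional simplicial model of the 4-skeleton. By general position, $\partial Q\to Q$ is 4-connected. The space $B\mathrm{Spin}(5)$ is 3-connected, and $\ph$ is an isomorphism on its fourth homotopy group. So there is a spin vector bundle $E$ of rank five over $Q$ with $\ph(E)=y|_Q$.

Let $M$ be the sphere bundle of $E|_{\partial Q}$. Its tangent bundle is stably the pullback of $E$, and $M\to\partial Q\to Q\to B\Gamma$ is a composite of 4-connected maps. Such a map is injective on $\h^4$.
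\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:invariants}]
(i) We have $f^*y_{\cS}=x$ by Lemma \ref{lem:fibre}. Conversely, suppose $f^*y=x$. Then $y$ pulls back to zero on $FM$, so $y=y(c)$ for some $c\in K(FM)$ by Proposition \ref{prop:sequence}. Write $c|_{LG}=k\tau(\eta)$. Lemma \ref{lem:fibre} gives $(k-1)x=0$, so by \eqref{eq:serre} the class $(k-1)\eta$ extends to some $\xi\in\h^3(FM)$. The class $c-\tau(\xi)\in K(FM)$ restricts to $\tau(\eta)$. By Lemma \ref{lem:classes} it is the Chern class of a spin structure $\cS$ over $L_0M$, and $y_{\cS}=y$.

(ii) Let $F$ be the pullback of $FM$ to $Z$, and let $c\in K(F)$ be the pullback of $c_1(\cS)$. By naturality, the first condition says that $y(c)=0$. By exactness, this means that $c=\tau(\xi)$ for some $\xi\in\h^3(F)$.

Such a $\xi$ is a string class, because $\tau$ is injective on $\h^3(G)$. Theorem \ref{th:transgression} gives a fusion spin structure over $LZ$ with Chern class $\tau(\xi)$, and by Lemma \ref{lem:classes} it extends the pullback of $\cS$. So the first condition implies the second. The second clearly implies the third. The third implies that $c$ is a transgression, by Lemma \ref{lem:criteria} and Proposition \ref{prop:regression}.
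\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $F:=FM|_N\cong N\times G$. Since $N$ is homotopy equivalent to a 2-complex, $\h^3(F)=\h^3(G)$.

Assume (a), and choose a string class $\xi$. By Lemma \ref{lem:classes} there is a spin structure on $LM$ with Chern class $\tau(\xi)$. Since $\xi|_F$ is the pullback of $\eta$, this spin structure is trivial over $LN$. By Theorem \ref{th:transgression} it admits a product of defect zero. This proves (b) and (c).

Now let $\cS$ be as in (b) or (c). In both cases the restriction of $c_1(\cS)$ to $L_0F$ is the transgression of a class in $\h^3(F)$. In case (c) this holds by assumption, and in case (b) it follows from Lemma \ref{lem:criteria} and Proposition \ref{prop:regression}. By Proposition \ref{prop:sequence}, this restriction lies in $K(F)$ and is annihilated by $y$.

The inclusion $F\to FM$ is 2-connected, which has three consequences. It is injective on $\h^2$, so $\cS$ is normalized. It is onto on $\pi_2$, so $\omega_{\cS}=0$. It is an isomorphism on $\pi_1$, so $y_{\cS}=0$ by naturality. Theorem \ref{th:invariants}\,(i) now gives $\ph(M)=f^*y_{\cS}=0$.
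\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
We use the strict hyperbolization of Charney and Davis \cite{CD}; see also \cite{DJ}. It assigns to a finite simplicial complex $J$ a finite, locally $\mathrm{CAT}(-1)$ polyhedron $J'$ and a map $J'\to J$ that is onto in homology with any coefficients.

Let $J$ be a triangulation of the Moore space $S^3\cup_3e^4$. The generator of $\h^4(J)=\Z/3$ is non-zero on $\h_4(J,\Z/3)$, so its pullback to some component of $J'$ has order three. That component is a classifying space of a torsion-free word-hyperbolic group $\Gamma$. We thus have a class $y\in\h^4(\Gamma)$ of order three, which is the Bockstein of some $u\in\h^3(\Gamma,\Z/3)$. Let $M$ be the manifold of Lemma \ref{lem:realization}. It is not string.

By Lemma \ref{lem:biinvariant}, $u_2-u_1$ is the class of a bi-invariant 3-cocycle. Identifying $\Z/3$ with the cube roots of unity, we obtain a cocycle $\alpha\colon\Pi^{[4]}\to\U$ with $[\alpha]=\pm(x_2-x_1)$. Proposition \ref{prop:existence} gives a spin structure $\cS$ on $LM$ with a product whose associator takes values in the cube roots of unity. Any two bracketings of the same factors then differ by a cube root of unity, so the defect is at most $2\pi/3$. By Theorem \ref{th:main} it is not smaller. This proves (i).

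Let $N'$ be a regular neighbourhood of the 1-skeleton. The components of $LN'$ are classifying spaces of subgroups of a free group, so $\h^2(LN')=0$. Hence all spin structures over $LN'$ are isomorphic. Among them are the trivial one and, by Theorem \ref{th:transgression}, a fusion spin structure. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:nonassoc}]
The first statement follows from Lemma \ref{lem:anyproduct} and Theorem \ref{th:invariants}\,(i).

Suppose $\Gamma$ is torsion-free and word-hyperbolic and $x=f^*y$. By Lemma \ref{lem:biinvariant}, $x_2-x_1$ is represented by a locally constant cocycle $z\colon\Pi^{[5]}\to\Z$. Averaging with local sections of $\Pi$, as in Lemma \ref{lem:straighten}, gives a continuous map $a\colon\Pi^{[4]}\to\R$ with $\delta a=z$. Then $\alpha:=\mathrm{e}^{2\pi\im a}$ is a cocycle with $[\alpha]=\pm(x_2-x_1)$, and Proposition \ref{prop:existence} applies.
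\end{proof}

For the last two examples, recall that $\h_3(\Z/k)$ is generated by the cycle
\[
\mu_k:=\sum_{j\in\Z/k}(0,1,j+1,j+2),
\]
written in homogeneous notation. Given $k-1$ elements of $\Z/k$, let $\varepsilon_k(g_0,\dots,g_{k-2})$ be zero if two of them agree. Otherwise, let it be the sign of the permutation obtained by appending the missing element. The coboundary $\delta\varepsilon_k$ takes the values $0$ and $\pm k$, and translation by $1$ multiplies $\varepsilon_k$ by $(-1)^{k-1}$. Up to sign, $\frac1k\delta\varepsilon_k$ is a simplicial Euler cocycle of the kind used by Sullivan \cite{Su}.

\begin{proof}[Proof of Theorem \ref{th:based}]
If $M$ is string, Theorem \ref{th:waldorf} provides the required product. Conversely, suppose $\cS$ has a based product with $|\arg\alpha|<2\pi/5$. Remark \ref{re:based} gives a class $\zeta\in\h^3(FM)$ with $\tau(\zeta)=\pm\tau(\eta)$ on $\Omega G$. So $\pm\zeta$ is a string class, and $M$ is string.

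For the last statement, let $\Gamma=\Z/5$ and $\alpha:=\exp(2\pi\im\,\varepsilon_5/5)$. This is an invariant 3-cocycle with $|\arg\alpha|\leq2\pi/5$. We have $\varepsilon_5(\mu_5)=2$, where the terms $j=1$ and $j=2$ each contribute $1$. So the class $y\in\h^4(\Gamma)\cong\h^3(\Gamma,\U)$ of $\alpha$ is non-zero. Let $M$ be the manifold of Lemma \ref{lem:realization}. It is not string.

The class $\tau(x)$ is pulled back from $\h^3(LB\Gamma)$, which vanishes because $LB\Gamma$ is homotopy equivalent to five copies of $B\Gamma$. So $LM$ has a spin structure $\cS$. Since $\pi_2(M)=\pi_3(M)=0$, the components of $\Omega M$ are 2-connected. A $\U$-bundle over $\Omega FM$ is therefore determined by its restrictions to the fibres. Hence $\cS|_{\Omega FM}$ is isomorphic to the bundle $T$ of Remark \ref{re:basedexistence}, and it inherits a based product with associator $\alpha^{\pm1}$.
\end{proof}

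\begin{remark}\label{re:gap}
For products given on all triples of paths, the bound $|\arg\alpha|<2\pi/5$ is still sufficient. The bound $|\arg\alpha|\leq\pi/2$ is not. To see this, let $\Gamma=\Z/4$ and $\alpha:=\mathrm{e}^{2\pi\im a}$ with
\[
a(g_0,g_1,g_2,g_3):=\tfrac18\,\varepsilon_4(g_0,g_1,g_2)\,\big((-1)^{g_3}-(-1)^{g_2}\big)\in\{0,\pm\tfrac14\}.
\]
The function $a$ is translation invariant, and hence bi-invariant. Its coboundary is integral, and $a(\mu_4)=-\frac12$. So the class of $\alpha$ in $\h^4(\Gamma)$ is $y=2v^2\neq0$, where $v$ generates $\h^2(\Gamma)$. As a bi-invariant cocycle, $\alpha$ has the class $2(v_2-v_1)^2=y_2-y_1$. Lemma \ref{lem:realization} and Proposition \ref{prop:existence} give a manifold that is not string, and a spin structure on its loop space with a product whose associator takes values in $\{1,\im,-\im\}$.
\end{remark}

\end{document}
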